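# Gabber–Kac simplicity fails in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic, representation-theoretic and geometric completions of a Kac–Moody group have been expected to agree, up to centre, whenever the characteristic exceeds the absolute values of the off-diagonal entries of the Cartan matrix. We disprove this over every finite field of characteristic at least 5, using matrices whose off-diagonal entries all equal −3. We also give counterexamples of rank 2. The same groups disprove the conjecture that locally compact Kac–Moody groups have trivial centraliser lattice.

## 1. Introduction

Let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix, let $M_A=\max_{i\ne j}|a_{ij}|$, and let $k$ be a field. The minimal Kac–Moody group of simply connected type has three standard completions:

- the algebraic completion $G=\mathfrak G_A^{pma}(k)$ of Mathieu and Rousseau [R];
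- the completion $G^{cg\lambda}$ of Carbone and Garland [CG], attached to a regular dominant weight $\lambda$;
- the geometric completion $G^{rr}$ of Rémy and Ronan [RR], which acts faithfully on the building.

Let $U=\mathfrak U_A^{ma+}(k)$ be the unipotent radical of the standard Borel subgroup of $G$. The *Gabber–Kac kernel* $Z$ is the largest normal subgroup of $G$ contained in $U$. Equivalently, it is the kernel of the action of $U$ on the building. The group $G$ is *GK-simple* if $Z=1$.

When $k$ is finite of characteristic $p>M_A$, there are continuous surjections between the standard Sylow pro-$p$ subgroups of the three completions [R, 6.3 and 6.11]:
$$U\longrightarrow U^{cg\lambda}\longrightarrow U^{rr}=U/Z .$$
So GK-simplicity says exactly that both maps are isomorphisms.

### Previous results

Rousseau proved that $G$ is GK-simple if $k$ is infinite and the Lie algebra over $k$ satisfies the conclusion of the Gabber–Kac theorem. This covers symmetrisable $A$ in characteristic 0. He also treated $\mathrm{SL}_n(k(\!(t)\!))$, and expressed the hope that $G$ is always GK-simple [R, 6.5–6.9].

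Marquis found the first counterexamples [M1, Proposition 4.9]. They have rank 2, are defined over $\mathbb F_q$ with $q<M_A$, and come from exceptional isomorphisms with affine groups. He formulated the remaining expectation, that $G$ is GK-simple whenever $\operatorname{char}k>M_A$ [M1, §1]. Capdeboscq and Rumynin [CRu] later compared the completions modulo a congruence kernel, whose computation they left open. To my knowledge, GK-simplicity had not been decided for any indefinite $A$ over a finite field of characteristic $p>M_A$.

A second conjecture, recorded by Caprace, Marquis and Reid [CMR, §1], is that the geometric completions over finite fields have trivial centraliser lattice in the sense of [CRW]. They proved a weaker property, local indecomposability, for indecomposable $A$ when $p>M_A$ and the Weyl group is one-ended.

### New results

Throughout the paper, $r=|I|\geq2$, $m=\min_{i\ne j}|a_{ij}|$, and $k=\mathbb F_q$ has characteristic $p$. We assume
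$$
m\ge3,\qquad p>M_A,\qquad
q\le\begin{cases}(m-2)(r-1)+1&\text{if } r\ge3,\\ 2m-5&\text{if } r=2.\end{cases}
\tag{H}
$$
The matrix $A$ need not be symmetrisable. Here are some cases in which (H) holds.

| Rank | All off-diagonal entries | Field |
|---|---|---|
| any $r\ge q$ | $-3$ | any $\mathbb F_q$ with $p\ge5$ |
| 3 | $-4$ | $\mathbb F_5$ |
| 2 | $1-p$ | $\mathbb F_p$ with $p\ge7$ |

Call a positive root $\mu=\sum n_i\alpha_i$ *balanced* if either $r\ge3$ and $0<n_i<\frac12\operatorname{ht}\mu$ for all $i$, or $r=2$ and $n_1=n_2\ge2$. For example, $n\sum_i\alpha_i$ is a balanced root for every $n\ge2$, by [K, Theorem 5.4].

**Theorem A.** *Under (H), the group $G$ is not GK-simple. More precisely, every nonzero vector in the root space of a balanced root is the leading term of an element of $Z$. In particular, $Z$ is infinite.*

By the first row of the table, no lower bound on the characteristic in terms of $M_A$ can imply GK-simplicity.

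**Theorem B.** *Assume (H).*

1. *For every regular dominant weight $\lambda$, the map $U^{cg\lambda}\to U^{rr}$ is not injective.*
2. *The group $U^{rr}$ contains a direct product $R_1\times\dots\times R_r$ of infinite closed normal subgroups, and $G^{rr}$ has nontrivial centraliser lattice. If $r=2$, this product is open, so $G^{rr}$ is locally decomposable.*
3. *The abstract group $U^{rr}$ is not linear over any field.*
4. *Let $r=2$, and let $\Gamma_h$ denote the $h$-th term of the lower central series. Then $\log_q|U:\Gamma_h(U)|$ grows exponentially in $h$, whereas $\log_q|U^{rr}:\Gamma_h(U^{rr})|=O(h^{\log_2q})$.*

These results do not decide GK-simplicity for $p>M_A$ over infinite fields, in characteristics 2 and 3, for 2-spherical matrices, or for a fixed $A$ and all large $q$.

### Method

We write down polynomials in the coordinates of the Schubert cells whose vanishing at all $\mathbb F_q$-points forces $u\in U$ to fix every chamber. Reducing them modulo $t^q-t$ and taking coefficients gives an infinite system of equations on $u$. The main step is to prove that the linear parts of the top-degree terms of these equations are linearly independent. The system can then be solved one height at a time. The bound on the exponents ensures that no equation has a balanced root as its top degree.

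The recursion in §3 is the usual one for sections of tree automorphisms. The lexicographic argument in §5 is in the spirit of string parametrisations of crystals. Petrogradsky's self-similar Lie algebras [P] suggested the picture behind Theorem B(4). No results from these subjects are used.

## 2. Background

Let $Q_+=\bigoplus_i\mathbb N\alpha_i$, and let $\Delta_+$ be the set of positive roots. For $\beta=\sum_i n_i(\beta)\alpha_i$, put
$$H_i(\beta)=\sum_{j\ne i}n_j(\beta).$$
The reflection $s_i$ changes only the $i$-th coordinate, and
$$n_i(s_i\beta)=\sum_{j\ne i}|a_{ij}|\,n_j(\beta)-n_i(\beta).$$
Since $m\ge3$, the Weyl group is the free product of the groups $\langle s_i\rangle$. A word $\mathbf i=(i_1,\dots,i_d)$ is therefore *reduced* exactly when consecutive letters differ.

Let $\mathcal U$ be Tits' integral enveloping algebra, and let $\mathfrak g_k$ be the corresponding Lie algebra over $k$, with Chevalley generators $e_i,f_i$. Write $\mathfrak n=\bigoplus_{\beta\in\Delta_+}\mathfrak n_\beta$ for its positive part, and set $\mathfrak n_\beta=0$ for $\beta\notin\Delta_+$. Let $\mathfrak n_h$ be the sum of the root spaces of height $h$. Let $\mathfrak n^{(i)}$ be the subalgebra $\bigoplus_{\beta\ne\alpha_i}\mathfrak n_\beta$.

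Fix a homogeneous basis $\mathcal B$ of $\mathfrak n$ that comes from an integral basis, contains the $e_i$, and is ordered by height. We use the following known facts. For (F1)–(F4), see [R, §3], [M2, §8.5], or the summary in [M1, §2].

**(F1) Coordinates.** We have $U=\mathfrak U(k)$ for an affine group scheme $\mathfrak U$. For each commutative $k$-algebra $R$, the group $\mathfrak U(R)$ lies in the completed algebra $\prod_\beta\mathcal U^+_\beta\otimes R$. Its elements are the products
$$u=\prod_{b\in\mathcal B}[\exp](\lambda_b b),\qquad [\exp](\lambda b)=1+\lambda b+\lambda^2b^{[2]}+\cdots ,$$
with arbitrary, uniquely determined $\lambda_b=\lambda_b(u)\in R$. Here $b^{[n]}$ has degree $n\deg b$. Thus $k[\mathfrak U]$ is the polynomial ring in the $\lambda_b$. We grade it by $\deg\lambda_b=\deg b$.

**(F2) Normal subgroups.** Call $\Psi\subseteq\Delta_+$ an *upper set* if $(\Psi+Q_+)\cap\Delta_+=\Psi$. The elements of $U$ whose coordinates of degree outside $\Psi$ vanish then form a closed normal subgroup $U_\Psi$. Two elements are congruent modulo $U_\Psi$ if and only if their coordinates of degree outside $\Psi$ agree. This follows from (F1) by working modulo the ideal of terms with degree in $\Psi+Q_+$.

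The roots of height at least $h$ give an open normal subgroup $U_h$. The *leading term* map
$$u\mapsto\sum_{\operatorname{ht}\deg b=h}\lambda_b(u)\,b$$
identifies $U_h/U_{h+1}$ with $\mathfrak n_h$.

**(F3) Simple reflections.** Put $x_i(t)=\exp(te_i)$ and $\chi_i=\lambda_{e_i}$. Then $\chi_i:\mathfrak U\to\mathbb G_a$ is a homomorphism, and for $X\in\mathfrak n$,
$$x_i(t)Xx_i(-t)=\sum_{c\ge0}t^c(\operatorname{ad}e_i)^{(c)}X .$$
The superscript $(c)$ denotes a divided power, and the sum is finite.

The standard automorphism $s_i^*$ of $\mathcal U$ sends degree $\beta$ to degree $s_i\beta$, and exchanges $e_i$ and $f_i$ up to sign. It induces automorphisms of $\mathfrak n^{(i)}$ and of the group scheme $\ker\chi_i$. On $k$-points, the latter is conjugation by the standard representative $\tilde s_i\in G$. In particular, $\tilde s_i$ normalises $U_\Psi$ for every upper set with $s_i\Psi=\Psi$.

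**(F4) The building.** The group $G$ has a BN-pair with $B=T\ltimes U$, where $T$ is the torus. The chambers of its building are, without repetition, the cosets $g_{\mathbf i,\mathbf t}B$, where
$$g_{\mathbf i,\mathbf t}=x_{i_1}(t_1)\tilde s_{i_1}\cdots x_{i_d}(t_d)\tilde s_{i_d},\qquad \mathbf i\text{ reduced},\quad \mathbf t\in k^d .$$

**(F5) Consequences of $p>M_A$.** We have $\Gamma_h(U)=U_h$ for all $h$, and the associated graded Lie ring is $\mathfrak n$. See [M1, Proposition 6.2 and Lemma 7.4], which rest on [R, 6.11]. Hence *$\mathfrak n$ is generated as a Lie algebra over $k$ by the $e_i$*.

Moreover, the minimal group is dense in $G$. So $G^{rr}$ is the quotient of $G$ by the kernel of its action on the building, and $U^{rr}=U/Z$ is a compact open subgroup of $G^{rr}$.

## 3. A system of equations

Put $C=1$ if $r\ge3$, and $C=2$ if $r=2$. By (H),
$$q-1\le(m-2)(r-1)C,\quad\text{with strict inequality if }r=2. \tag{1}$$
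Define
$$P=\{\beta\in Q_+: n_j(\beta)\ge C\text{ for all }j\},\qquad \Omega=U_{\Delta_+\cap P},$$
$$D_\emptyset=\Delta_+\setminus P,\qquad D_i=\{\beta\in\Delta_+: n_i(\beta)<C,\ n_j(\beta)\ge C\text{ for all }j\ne i\}.$$
For a nonempty reduced word $\mathbf i=(i_1,\dots,i_d)$, put $D_{\mathbf i}=D_{i_d}$. All the sets $D_{\mathbf i}$ are disjoint from $P$. No simple root lies in $P$, so every $\chi_i$ vanishes on $\Omega$.

### Sections

Define a morphism $\mathfrak U\times\mathbb A^1\to\mathfrak U$ by
$$\sigma_{i,t}(u)=(s_i^*)^{-1}\big(x_i(-t-\chi_i(u))\,u\,x_i(t)\big).$$
The expression in parentheses lies in $\ker\chi_i$, so this makes sense. On $k$-points,
$$u\,x_i(t)\tilde s_i=x_i(t+\chi_i(u))\,\tilde s_i\,\sigma_{i,t}(u).$$
Put $\sigma_{\mathbf i,\mathbf t}=\sigma_{i_d,t_d}\circ\dots\circ\sigma_{i_1,t_1}$, with the empty word giving the identity. By induction,
$$u\,g_{\mathbf i,\mathbf t}B=g_{\mathbf i,\mathbf t'}B,\qquad t'_l=t_l+\chi_{i_l}\big(\sigma_{i_{l-1},t_{l-1}}\cdots\sigma_{i_1,t_1}(u)\big). \tag{2}$$

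For $b\in\mathcal B$, expand
$$\lambda_b(\sigma_{\mathbf i,\mathbf t}(u))=\sum_{\mathbf c\in\mathbb N^d}F_{\mathbf i,\mathbf c,b}(u)\,\mathbf t^{\mathbf c}. \tag{3}$$
This is a finite sum, with $F_{\mathbf i,\mathbf c,b}\in k[\mathfrak U]$ and $F_{\mathbf i,\mathbf c,b}(1)=0$.

A point $\theta$ of the torus $\operatorname{Hom}(\bigoplus_i\mathbb Z\alpha_i,\mathbb G_m)$ acts on $\mathfrak U$ by scaling degree $\beta$ by $\theta(\beta)$. The definition of $\sigma_{i,t}$ gives
$$\sigma_{i,\theta(\alpha_i)t}(\theta\cdot u)=(\theta\circ s_i)\cdot\sigma_{i,t}(u).$$
Therefore $F_{\mathbf i,\mathbf c,b}$ is homogeneous of degree
$$s_{i_1}\cdots s_{i_d}(\deg b)-\sum_{l=1}^dc_l\gamma_l,\qquad\text{where }\gamma_l=s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}\in\Delta_+. \tag{4}$$

### The equations

Reduce (3) modulo the polynomials $t_l^q-t_l$ until every exponent is at most $q-1$. Let $\Phi_{\mathbf i,\mathbf c,b}\in k[\mathfrak U]$ be the resulting coefficient of $\mathbf t^{\mathbf c}$. We use the index set
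$$\mathcal S=\{(\mathbf i,\mathbf c,b):\ \mathbf i\text{ reduced of length }d\ge0,\ \ \mathbf c\in\{0,\dots,q-1\}^d,\ \ \deg b\in D_{\mathbf i}\}.$$
For $s\in\mathcal S$, let $h_s$ be the height of (4).

If $\mathbf t^{\mathbf c'}$ reduces to $\mathbf t^{\mathbf c}$, then $c'_l\ge c_l$ for all $l$. Since the $\gamma_l$ are positive,
$$\Phi_s=F_s+(\text{terms whose degree has height}<h_s),\qquad \Phi_s(1)=0. \tag{5}$$

**Lemma 1.** *Let $u,u'\in U$ and let $\mathbf i$ be reduced. Suppose $\Phi_s(u)=\Phi_s(u')$ for every $s\in\mathcal S$ whose word is a prefix of $\mathbf i$, including the empty word and $\mathbf i$ itself. Then $u\,g_{\mathbf i,\mathbf t}B=u'g_{\mathbf i,\mathbf t}B$ for all $\mathbf t\in k^d$.*

*Proof.* Fix $\mathbf t$. Let $v_l$ and $v'_l$ be the images of $u$ and $u'$ under $\sigma_{i_l,t_l}\circ\dots\circ\sigma_{i_1,t_1}$. By (2), it suffices to prove $v_l\equiv v_l'\pmod\Omega$ for all $l$. For $l=0$, this is the hypothesis for the empty word, together with (F2).

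Suppose $v'_{l-1}=v_{l-1}z$ with $z\in\Omega$. Write $i=i_l$ and $t=t_l$. Since $\chi_i(z)=0$,
$$v'_l=v_l\cdot\tilde s_i^{-1}x_i(-t)\,z\,x_i(t)\tilde s_i .$$
The set
$$\Psi=\{\beta\in\Delta_+:n_j(\beta)\ge C\text{ for all }j\ne i\}=(\Delta_+\cap P)\sqcup D_i$$
is an $s_i$-stable upper set, and $z\in U_\Psi$. Hence $v'_l\in v_lU_\Psi$, so the coordinates of $v_l$ and $v'_l$ of degree outside $\Psi$ agree.

Their coordinates of degree in $D_i$ agree by hypothesis, because reduction does not change the values of (3) at $k$-points. So all their coordinates of degree outside $P$ agree, and $v_l\equiv v_l'\pmod\Omega$. ∎

### Linear parts

Define linear maps $T_{i,c}:\mathfrak n\to\mathfrak n$ by $T_{i,c}(e_i)=0$ and
$$T_{i,c}(X)=(-1)^c(s_i^*)^{-1}(\operatorname{ad}e_i)^{(c)}X\qquad(X\in\mathfrak n^{(i)}).$$
Put $\tau_i(t)=\sum_ct^cT_{i,c}$. Its restriction $\mathfrak n^{(i)}\to\mathfrak n^{(i)}[t]$ is a Lie algebra homomorphism. Also
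$$T_{i,c}(\mathfrak n_\mu)\subseteq\mathfrak n_{\rho_{i,c}\mu},\qquad\text{where }\rho_{i,c}\mu=s_i\mu-c\alpha_i .$$
The map $\rho_{i,c}$ is an involution, and the degree (4) equals $\rho_{i_1,c_1}\cdots\rho_{i_d,c_d}(\deg b)$.

Work over $k[\mathbf t,\varepsilon]/(\varepsilon^2)$. If $X=ae_i+X'$ with $a\in k[\mathbf t]$ and $X'\in\mathfrak n^{(i)}[\mathbf t]$, then $1+\varepsilon X=x_i(\varepsilon a)(1+\varepsilon X')$. By (F3),
$$\sigma_{i,t}(1+\varepsilon X)=1+\varepsilon\,\tau_i(t)X .$$
Consequently the linear part of $F_s$, for $s=(\mathbf i,\mathbf c,b)$, is the functional
$$\varphi_s=b^*\circ T_{\mathbf i,\mathbf c},\qquad T_{\mathbf i,\mathbf c}=T_{i_d,c_d}\circ\dots\circ T_{i_1,c_1}, \tag{6}$$
where $b^*$ is the coordinate functional dual to $b$. It vanishes on $\mathfrak n_h$ for $h\ne h_s$.

The next two sections prove that the $\varphi_s$ are linearly independent.

## 4. Estimates on roots

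Call $\beta\in Q_+$ *$i$-light* if $n_i(\beta)<H_i(\beta)$, and *$i$-heavy* if $n_i(\beta)>H_i(\beta)\ge1$. An $i$-heavy element is $j$-light for every $j\ne i$.

**Lemma 2.** *Let $\beta\in Q_+$ and $c\geq 0$. If $n_i(\beta)+c<(m-1)H_i(\beta)$, then $\rho_{i,c}\beta$ is $i$-heavy. This applies whenever $\beta$ is $i$-light and $c\le(m-2)H_i(\beta)$.*

*Proof.* The hypothesis forces $H_i(\beta)\geq1$. Only the $i$-th coordinate changes, and
$$n_i(\rho_{i,c}\beta)\ge mH_i(\beta)-n_i(\beta)-c>H_i(\beta). \tag{7}$$
∎

**Lemma 3.** *Let $(j_1,\dots,j_d)$ be a nonempty reduced word, and let $0\le c_l\le q-1$. Suppose that $\beta\in D_{j_1}$, or that $\beta\in P$ is $j_1$-light, or that $\beta$ is balanced. Then $\rho_{j_d,c_d}\cdots\rho_{j_1,c_1}\beta$ lies in $P$ and is $j_d$-heavy.*

*Proof.* In every case $n_j(\beta)\ge C$ for $j\neq j_1$. So (1) gives $c_1\le(m-2)H_{j_1}(\beta)$, strictly if $r=2$. Also $\beta$ is $j_1$-light, except in the balanced case of rank 2, where $n_{j_1}(\beta)=H_{j_1}(\beta)$.

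Lemma 2 therefore applies in every case, and $\rho_{j_1,c_1}\beta$ is $j_1$-heavy. Its $j_1$-th coordinate exceeds $H_{j_1}(\beta)\ge C$, so it lies in $P$. It is $j$-light for every $j\ne j_1$, and we conclude by induction. ∎

**Lemma 4.** *Let $(j_0,j_1,\dots,j_d)$ be reduced, with $d\ge1$, and let $0\le c_l\le m-2$. Put*
$$\nu=\rho_{j_d,c_d}\cdots\rho_{j_1,c_1}\alpha_{j_0}.$$
*Then $\nu$ is $j_d$-heavy, and $\nu-a\alpha_j$ is not a root for any $j\ne j_d$ and $a\ge1$.*

*Proof.* The first assertion follows from Lemma 2 by induction.

Put $j_{d+1}=j$, $w_l=s_{j_1}\cdots s_{j_l}$, $\delta_l=w_{l-1}\alpha_{j_l}$ and $z_l=\operatorname{ht}\delta_l$. The positive roots made negative by $w_d^{-1}$ are exactly $\delta_1,\dots,\delta_d$. Induction on $d$ gives
$$w_d\nu=\alpha_{j_0}+\sum_{l=1}^dc_l\delta_l .$$

We have
$$\delta_{l+1}=|a_{j_lj_{l+1}}|\,\delta_l+w_{l-1}\alpha_{j_{l+1}}.$$
The last term is a positive root, unless $l\ge2$ and $j_{l+1}=j_{l-1}$, in which case it equals $-\delta_{l-1}$. Setting $z_0=-1$, we obtain $z_{l+1}\ge mz_l-z_{l-1}$ for $1\le l\le d$. That is,
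$$z_{l+1}-z_l\ge(z_l-z_{l-1})+(m-2)z_l .$$
Since $z_1-z_0=2$, the $z_l$ increase, and
$$z_{d+1}\ge z_d+2+(m-2)\sum_{l=1}^dz_l .$$

Suppose $\eta=\nu-a\alpha_j$ is a root. It is positive, because its $j_d$-th coordinate is positive. The root
$$-w_d\eta=a\delta_{d+1}-\alpha_{j_0}-\sum_{l=1}^dc_l\delta_l$$
has height at least $z_d+1$. It is thus a positive root made negative by $w_d^{-1}$, yet it is higher than each of $\delta_1,\dots,\delta_d$. This is a contradiction. ∎

## 5. Linear independence

Let $\mathbf i$ be reduced of length $d$, let $\mathbf c\in\mathbb N^d$, and let $Y\in\mathfrak n_\beta$. Define $\mu_d=\beta$ and $\mu_{l-1}=\rho_{i_l,c_l}\mu_l$.

An *$(\mathbf i,\mathbf c)$-chain ending at $Y$* is a sequence $X_0,\dots,X_d=Y$ with $X_l\in\mathfrak n_{\mu_l}$ such that, for $1\le l\le d$,
$$X_{l-1}\in\mathfrak n^{(i_l)},\qquad \tau_{i_l}(t)X_{l-1}=t^{c_l}X_l+(\text{lower powers of }t). \tag{8}$$

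For fixed $\mathbf i$, $\mathbf c$ and $\beta$, the chains form a vector space. Since $\tau_i(t)$ preserves brackets on $\mathfrak n^{(i)}$, we also have the following rule.

**Bracket rule.** The termwise bracket of an $(\mathbf i,\mathbf c)$-chain ending at $Y$ and an $(\mathbf i,\mathbf c')$-chain ending at $Y'$ is an $(\mathbf i,\mathbf c+\mathbf c')$-chain ending at $[Y,Y']$.

**Lemma 5.** *If $d\geq1$, $j\ne i_d$ and $\mathbf c\in\{0,\dots,m-2\}^d$, there is an $(\mathbf i,\mathbf c)$-chain ending at $e_j$.*

*Proof.* We construct the chain backwards from $X_d=e_j$. Suppose $X_l$ is constructed, and write $i=i_l$ and $c=c_l$.

The weight $\mu_l$ differs from $\alpha_i$, and $\mu_l-a\alpha_i$ is not a root for $a\ge1$. This is clear for $l=d$, and follows from Lemma 4 for $l<d$. In particular, $Y_0=s_i^*X_l$ lies in $\mathfrak n$.

For $0\le a\le c$, put $\nu_a=\rho_{i,a}\mu_l$, so that $Y_0\in\mathfrak n_{\nu_0}$. By Lemma 4, $\nu_a$ is $i$-heavy, hence not simple, and $\nu_a-\alpha_{j'}$ is not a root for $j'\ne i$. Since the Chevalley generators generate $\mathfrak n$ by (F5), it follows that
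$$\mathfrak n_{\nu_a}=[e_i,\mathfrak n_{\nu_a-\alpha_i}].$$
So we can choose $Y_a\in\mathfrak n_{\nu_a}$ for $1\le a\le c$ with $[e_i,Y_a]=Y_{a-1}$.

Set $X_{l-1}=(-1)^cc!\,Y_c$. It lies in $\mathfrak n^{(i)}$ and has degree $\nu_c=\mu_{l-1}$. Moreover,
$$T_{i,c}X_{l-1}=(s_i^*)^{-1}(\operatorname{ad}e_i)^cY_c=X_l .$$
For $a\ge1$, we have $T_{i,c+a}X_{l-1}\in\mathfrak n_{\mu_l-a\alpha_i}=0$. This proves (8). ∎

**Lemma 6.** *Let $\mathbf i$ be reduced, $\mathbf c\in\{0,\dots,q-1\}^d$, $\beta\in D_{\mathbf i}$ and $Y\in\mathfrak n_\beta$. Then there is an $(\mathbf i,\mathbf c)$-chain ending at $Y$.*

*Proof.* The case $d=0$ is trivial. Let $d\ge1$ and $i=i_d$.

*Case $r\ge3$.* Here $n_i(\beta)=0$ and $n:=\operatorname{ht}\beta\ge r-1$. By (F5) and linearity, we may assume that $Y$ is an iterated bracket of $n$ generators $e_j$, all with $j\ne i$.

By (1), each $c_l$ is at most $n(m-2)$. So $\mathbf c$ is a sum of $n$ vectors in $\{0,\dots,m-2\}^d$. Assign one of these vectors to each generator in the bracket, apply Lemma 5 to each, and use the bracket rule.

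*Case $r=2$.* Write $I=\{i,j\}$. Then $\beta=\alpha_i+n\alpha_j$ with $n\ge2$, and by (F5) the space $\mathfrak n_\beta$ is spanned by $(\operatorname{ad}e_j)^ne_i$. We can bracket repeatedly with an $(\mathbf i,\mathbf 0)$-chain ending at $e_j$. It therefore suffices to find a chain ending at a nonzero scalar multiple of $[e_j,[e_i,e_j]]$.

By (H), $q$ is odd and $(q+1)/2\le m-2$. Hence we can choose $\mathbf a,\mathbf a'\in\{0,\dots,m-2\}^d$ with
$$a_l+a'_l=c_l\ \ (l<d),\qquad a_d+a'_d=c_d+1,\qquad a'_d-a_d\in\{1,2\}.$$
By Lemma 5, there are an $(\mathbf i,\mathbf a)$-chain $(X_l)$ and an $(\mathbf i,\mathbf a')$-chain $(X'_l)$, both ending at $e_j$.

Consider the polynomial $E(t)=\tau_i(t)X_{d-1}$. Differentiating the definition of $\tau_i(t)$ gives $dE/dt=\pm[f_i,E(t)]$, with a fixed sign. Suppose $a_d\ge1$, and let $E_1$ be the coefficient of $t^{a_d-1}$ in $E(t)$. Then $a_de_j=\pm[f_i,E_1]$.

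Now $E_1\in\mathfrak n_{\alpha_i+\alpha_j}=k[e_i,e_j]$, and $[f_i,[e_i,e_j]]=\pm a_{ij}e_j$ is nonzero because $p>M_A$. So
$$E(t)=t^{a_d}e_j+\kappa\,a_d\,t^{a_d-1}[e_i,e_j]+(\text{lower powers}),$$
where $\kappa=\pm a_{ij}^{-1}$ does not depend on the chain. The formula also holds for $a_d=0$, with the second term absent. The same formula holds for $X'_{d-1}$, with $a'_d$ in place of $a_d$.

Taking brackets and using $[e_j,e_j]=0$, we get
$$\tau_i(t)[X_{d-1},X'_{d-1}]=t^{c_d}\,\kappa(a'_d-a_d)\,[e_j,[e_i,e_j]]+(\text{lower powers}).$$
The scalar $\kappa(a'_d-a_d)$ is nonzero. The elements $[X_l,X'_l]$ for $l<d$, followed by this coefficient of $t^{c_d}$, form the required chain. ∎

**Proposition 7.** *The functionals $\varphi_s$, for $s\in\mathcal S$, are linearly independent.*

*Proof.* View a pair $\omega=(\mathbf i,\mathbf c)$ as a word in the alphabet $I\times\{0,\dots,q-1\}$. Order this alphabet totally, so that $(i,c)<(i,c')$ when $c<c'$. Order words lexicographically, with the convention that a proper prefix of a word is *larger* than the word.

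By (6), a nontrivial linear relation can be written as a finite nonempty sum
$$\sum_{\omega'}y_{\omega'}\circ T_{\omega'}=0 .$$
Here, for $\omega'=(\mathbf i',\mathbf c')$, the functional $y_{\omega'}$ is nonzero and supported on root spaces with degree in $D_{\mathbf i'}$. In particular, each $y_{\omega'}$ vanishes on $\mathfrak n_\mu$ for all $\mu\in P$.

Let $\omega=(\mathbf i,\mathbf c)$ be the smallest word that occurs, and let $d$ be its length. Choose $\beta\in D_{\mathbf i}$ and $Y\in\mathfrak n_\beta$ with $y_\omega(Y)\ne0$. By Lemma 6, there is an $\omega$-chain $X_0,\dots,X_d=Y$. Then $y_\omega(T_\omega X_0)=y_\omega(Y)\ne0$.

Apply Lemma 3 to the reversed word. It shows that, for $l<d$, the weight $\mu_l$ of $X_l$ lies in $P$ and is $i_{l+1}$-heavy.

Every other word $\omega'$ in the relation is larger than $\omega$, so one of three cases holds.

1. The word $\omega'$ is the prefix of $\omega$ of length $l<d$. Then $T_{\omega'}X_0=X_l$, whose degree lies in $P$.
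2. The words first differ in position $l+1$, where $i'_{l+1}=i_{l+1}$ and $c'_{l+1}>c_{l+1}$. Then $T_{\omega'}X_0=0$ by (8).
3. The words first differ in position $l+1$, where $i'_{l+1}\ne i_{l+1}$. The first $l$ operators send $X_0$ to $X_l$, whose degree $\mu_l\in P$ is $i'_{l+1}$-light. By Lemma 3, the remaining operators send $X_l$ into $\mathfrak n_\mu$ for some $\mu\in P$.

In each case $y_{\omega'}(T_{\omega'}X_0)=0$. Evaluating the relation at $X_0$ gives $y_\omega(Y)=0$, a contradiction. ∎

## 6. Proof of Theorem A

**Proposition 8.**

1. *The map $(\Phi_s)_{s\in\mathcal S}:U\to k^{\mathcal S}$ is surjective.*
2. *If $X\in\mathfrak n_h$ is annihilated by every $\varphi_s$, then some element of $Z\cap U_h$ has leading term $X$.*

*Proof.* By (F1), an element $u\in U$ is the same thing as an arbitrary sequence $(u_1,u_2,\dots)$, where
$$u_n=\sum_{\operatorname{ht}\deg b=n}\lambda_b(u)\,b\in\mathfrak n_n.$$
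By Proposition 7, each $\varphi_s$ is nonzero, so $h_s\ge1$. By (5),
$$\Phi_s(u)=\varphi_s(u_{h_s})+\psi_s(u_1,\dots,u_{h_s-1})$$
for a polynomial $\psi_s$ without constant term.

For each $n$, the functionals $\varphi_s$ with $h_s=n$ are linearly independent on the finite-dimensional space $\mathfrak n_n$. So, once $u_1,\dots,u_{n-1}$ are chosen, we can choose $u_n$ to give arbitrary prescribed values to all $\Phi_s(u)$ with $h_s=n$. Later choices do not affect these values. This proves the first statement.

For the second, take $u_1=\dots=u_{h-1}=0$ and $u_h=X$. Then $\Phi_s(u)=0$ whenever $h_s\le h$. Choose the later $u_n$ so that all the remaining $\Phi_s(u)$ vanish. By Lemma 1 with $u'=1$, the element $u$ fixes every chamber. Hence $u\in Z$. ∎

*Proof of Theorem A.* Let $\mu$ be balanced and $X\in\mathfrak n_\mu$. Then $\mu\in P$. By Lemma 3, for every $s=(\mathbf i,\mathbf c,b)\in\mathcal S$, the vector $T_{\mathbf i,\mathbf c}X$ lies in $\mathfrak n_\nu$ for some $\nu\in P$. Since $\deg b\notin P$, we get $\varphi_s(X)=0$.

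By Proposition 8, $X$ is the leading term of an element of $Z$. There are balanced roots of arbitrarily large height, so $Z$ is infinite. ∎

## 7. Proof of Theorem B

Write $I=\{1,\dots,r\}$.

### (1) The representation-theoretic completion

The group $U^{cg\lambda}$ is the image of $U$ acting on $L_k(\lambda)=(\mathcal Uv_\lambda)\otimes k$. We must find an element of $Z$ that acts nontrivially on this module. Put
$$X=\begin{cases}[e_1,[e_2,\dots,[e_{r-1},e_r]\dots]]&\text{if }r\ge3,\\ [e_1,[e_2,[e_2,e_1]]]&\text{if }r=2.\end{cases}$$
Its degree is balanced.

If $r\ge3$, applying $\operatorname{ad}f_r,\dots,\operatorname{ad}f_2$ in turn to $X$ gives $\pm a_{r,r-1}\cdots a_{21}\,e_1$. If $r=2$, applying $\operatorname{ad}f_1,\operatorname{ad}f_2,\operatorname{ad}f_2$ in turn gives $\pm4(1+a_{12})(1+a_{21})a_{21}\,e_1$. These scalars are nonzero in $k$ by (H). So the ideal of $\mathfrak g_k$ generated by $X$ contains $e_1$.

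The element $e_1$ acts nontrivially on $L_k(\lambda)$. Indeed, with $n=\lambda(\alpha_1^\vee)\ge1$, it sends $f_1^{(n)}v_\lambda$ to $\pm f_1^{(n-1)}v_\lambda$, which is a basis of its weight space. The annihilator of a module is an ideal, so $Xv\ne0$ for some weight vector $v$.

Let $u\in Z$ have leading term $X$. In the completed enveloping algebra, $u=1+X+(\text{terms of greater height})$. Hence $uv\ne v$. ∎

### (2) Direct products

Let $\mathcal X_i$ be the set of chambers $g_{\mathbf i,\mathbf t}B$ with $i_1=i$. The sets $\mathcal X_i$ are $U$-invariant by (2), and they partition the chambers other than $B$.

Let $\bar\Omega$ be the image of $\Omega$ in $U^{rr}$. Let $R_i$ consist of the elements of $\bar\Omega$ that fix every chamber outside $\mathcal X_i$. Each $R_i$ is a closed normal subgroup of $U^{rr}$.

Fix $u\in\Omega$ and $i\in I$. By Proposition 8, there is $u'\in U$ with $\Phi_s(u')=\Phi_s(u)$ when the word of $s$ begins with $i$, and $\Phi_s(u')=0$ otherwise. The equations for the empty word give $u'\in\Omega$. By Lemma 1, $u'$ acts as $u$ on $\mathcal X_i$ and trivially elsewhere. Hence
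$$\bar\Omega=R_1\times\dots\times R_r ,$$
and $R_i$ is isomorphic to the permutation group induced by $\Omega$ on $\mathcal X_i$.

To see that $R_i$ is infinite, take an infinite reduced word $(i_1,i_2,\dots)$ that starts with $i$ and contains every letter. By Lemma 2, the real root $\gamma_{d+1}=s_{i_1}\cdots s_{i_d}\alpha_{i_{d+1}}$ has coordinate at least 2 at each of the letters $i_1,\dots,i_d$. So it lies in $P$ for large $d$, and its root group is then contained in $\Omega$.

A nontrivial element of this root group fixes the chambers $\tilde s_{i_1}\cdots\tilde s_{i_l}B$ for $l\le d$, and moves the one with $l=d+1$. As $d$ varies, we obtain infinitely many distinct permutations of $\mathcal X_i$.

The group $G^{rr}$ is nondiscrete, compactly generated and simple [M3]. In such a totally disconnected locally compact group, no nontrivial element has open centraliser [BEW, Theorem 4.8]. So the centraliser of $R_1$ is not open. It is also not discrete, since it contains the infinite compact group $R_2$. As $R_1$ has open normaliser, its centraliser represents a nontrivial element of the centraliser lattice.

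If $r=2$, the set $\Delta_+\setminus P$ is finite, because root strings are finite. Then $\Omega$ is open in $U$, and $\bar\Omega$ is open in $G^{rr}$. ∎

### (3) Nonlinearity

A *branch* at the chamber $g_{\mathbf i,\mathbf t}B$ is a set $\mathcal Y=g_{\mathbf i,\mathbf t}\mathcal X_j$, where $j$ is not the last letter of $\mathbf i$. It consists of the chambers whose coordinates extend $(\mathbf i,\mathbf t)$ with next letter $j$. Let $R(\mathcal Y)$ be the subgroup of $U^{rr}$ fixing all chambers outside $\mathcal Y$.

The conjugate of $R_j$ by $g_{\mathbf i,\mathbf t}$ is a pro-$p$ group supported on $\mathcal Y$. It fixes the chamber $B$, so it lies in $U^{rr}$, the unique Sylow pro-$p$ subgroup of that chamber's stabiliser. Thus $R(\mathcal Y)\ne1$ for every branch $\mathcal Y$.

A nontrivial $g\in R(\mathcal Y)$ moves some chamber of $\mathcal Y$. By (2), it sends any branch $\mathcal Y'\subset\mathcal Y$ at that chamber to a disjoint branch. So $g$ does not centralise $R(\mathcal Y')$, and $R(\mathcal Y)$ is nonabelian.

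Choose pairwise disjoint branches $\mathcal Y_1,\mathcal Y_2,\dots$. The groups $R(\mathcal Y_n)$ are nonabelian and commute with each other. Hence the centralisers of $R(\mathcal Y_1)\cdots R(\mathcal Y_n)$ form an infinite strictly decreasing chain. This is impossible in a linear group, where each centraliser is the intersection of the group with a linear subspace of a fixed matrix algebra. ∎

### (4) Growth in rank 2

By (F5), $\log_q|U:\Gamma_h(U)|=\sum_{n<h}\dim\mathfrak n_n$. A rank 2 matrix is symmetrisable, and the root $\alpha=\alpha_1+\alpha_2$ has negative norm. By [K, Corollary 11.12], the complex Lie algebra $\bigoplus_{n\ge1}\mathfrak g_{n\alpha}$ is free. It is infinite-dimensional, so it has at least two generators. Since $\dim_k\mathfrak n_\beta=\dim_{\mathbb C}\mathfrak g_\beta$, this gives exponential growth.

On the other hand, Proposition 8 gives
$$\log_q|U^{rr}:\Gamma_h(U^{rr})|=\log_q|U:ZU_h|\le\#\{s\in\mathcal S:h_s<h\}.$$

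Let $s=(\mathbf i,\mathbf c,b)$ have a word of length $d\ge1$. Put $\mu_d=\deg b$ and $\mu_{l-1}=\rho_{i_l,c_l}\mu_l$, so that $h_s=\operatorname{ht}\mu_0$. For $1\le l\le d$, the weight $\mu_l$ is $i_l$-light and $H:=H_{i_l}(\mu_l)\ge2$, by the definition of $D_{\mathbf i}$ and Lemma 3. By (7) and (H),
$$n_{i_l}(\mu_{l-1})>(m-1)H-2(m-3)\ge2H .$$
Since $r=2$, the left side is the value of $H$ at the next step. Hence $h_s\ge2^d$.

The sets $D_\emptyset$, $D_1$ and $D_2$ are finite, so there are $O(q^d)$ indices $s$ with a word of length $d$. Summing over $d\le\log_2h$ gives $O(h^{\log_2q})$. ∎
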